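# A short proof of the main theorems on the logarithmic gauged linear sigma model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Janda and Ruan proved that stable log $R$-maps to a hybrid target form a proper stack, and compared three virtual cycles attached to it. We give shorter proofs of these theorems in the same generality. Properness is reduced to a question about sections of line bundles on ordinary nodal curves, where a single ample line bundle gives boundedness, separatedness and finiteness of automorphisms. Both comparison theorems come from one blow-up.

## 1. Introduction

### 1.1. The model and its compactification

Witten [Wi] introduced the gauged linear sigma model (GLSM) to connect Calabi–Yau and Landau–Ginzburg theories. Its algebraic moduli stacks [CL, FJR] are usually not proper, so their virtual cycles are defined by the cosection localization of Kiem–Li [KL]. A compactification by logarithmic maps was built for $r$-spin curves in [CJRS], and for all hybrid targets in [CJR].

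This paper reproves the compactification theorem and the two comparison theorems of [CJR]. We use the definitions of that paper and none of its results.

### 1.2. Log $R$-maps to hybrid targets

**1.2.1. The input.** Fix:

- a proper Deligne–Mumford stack $\mathcal X$ whose coarse space $X$ has an ample line bundle $H$;
- a non-zero graded vector bundle $\mathbf E=\bigoplus_{i>0}\mathbf E_i$ and a line bundle $\mathbf L$ on $\mathcal X$;
- an integer $r>0$ and a number $a\in\frac1d\mathbb Z_{>0}$, where $d=\gcd\{i:\mathbf E_i\ne0\}$.

Put $\tilde r=ar$.

**1.2.2. The target.** Let $\mathcal L_\omega$ be the universal line bundle on $B\mathbb G_m$. Let $\mathfrak X\to\mathcal X\times B\mathbb G_m$ classify line bundles $\mathcal L$ with an isomorphism $\mathcal L^r\cong\mathcal L_\omega\otimes\mathbf L^\vee$. The target is the weighted projective bundle
$$\mathfrak P=\mathbb P^{\mathbf w}\Big(\bigoplus_i\mathbf E_i^\vee\otimes\mathcal L^i\ \oplus\ \mathcal O\Big)\longrightarrow\mathfrak X,$$
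with weight $ai$ on the $i$-th summand and weight $1$ on $\mathcal O$. It has tautological sections
$$\rho_i\in H^0\big(\mathbf E_i^\vee\otimes\mathcal L^i(ai\,\infty)\big),\qquad z\in H^0(\mathcal O(\infty))$$
without common zeros. The divisor $\infty=\{z=0\}$ defines its log structure. Write $\mathfrak P^\circ=\mathfrak P\setminus\infty$ and $\mathbf 0=\{\rho=0\}$.

**1.2.3. The stability.** A *log $R$-map* is a log map $f\colon\mathcal C\to\mathfrak P$ from a twisted log curve, together with an isomorphism of $f^*\mathcal L_\omega$ with the log canonical bundle $\omega$. It is *stable* if it is representable and every component $Z$ of every geometric fiber satisfies
$$\deg_Z\big(\omega^{1+\delta}\otimes f^*H^k\otimes f^*\mathcal O(\tilde r\infty)\big)>0\qquad\text{for }k\gg0,\ 0<\delta\ll1.\tag{1.1}$$

**1.2.4. The moduli stack.** Fix the genus $g$, the curve class $\beta\in H_2(\mathcal X)$, and data $\vec\varsigma$ consisting of a sector and a contact order $c_i\ge0$ at each of $n$ markings. A sector is a component of the rigidified cyclotomic inertia stack of $\mathfrak P_{\mathbf k}$ or $\infty_{\mathbf k}$. It fixes the order $r_i$ of the isotropy group at the marking. Let $\mathscr R=\mathscr R_{g,\vec\varsigma}(\mathfrak P,\beta)$ be the category of stable log $R$-maps with these data.

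**Theorem 1.1** (Compactification; see §4). *The category $\mathscr R$ is represented by a proper logarithmic Deligne–Mumford stack.*

### 1.3. The virtual cycles

For the second theorem, suppose that $\mathcal X$ is smooth and all $c_i=0$. Fix a *superpotential* $W\in H^0(\mathfrak P^\circ,\mathcal L_\omega)$ whose critical locus is proper over $B\mathbb G_m$.

Let $\mathscr U$ be the stack of stable log $R$-maps with uniform maximal degeneracy (§2.3) that send all markings to $\mathbf 0$. This is $\mathscr U^{\mathrm{cpt}}_{g,\vec\varsigma}(\mathfrak P,\beta)$ in [CJR]. Maps to $\mathfrak P^\circ$ form an open substack $\mathscr U^\circ$, whose complement is the boundary $j\colon\Delta_{\mathscr U}\hookrightarrow\mathscr U$. Maps to the critical locus of $W$ form a closed substack $\iota\colon\mathscr R_W\hookrightarrow\mathscr U$. The canonical, reduced and cosection localized cycles are recalled in §3.

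**Theorem 1.2** (First and second comparison theorems; see §3.4). *In $A_*(\mathscr U)$,*
$$\iota_*[\mathscr U^\circ]_\sigma=[\mathscr U]^{\mathrm{red}},\qquad[\mathscr U]^{\mathrm{vir}}=[\mathscr U]^{\mathrm{red}}+\tilde r\,j_*[\Delta_{\mathscr U}]^{\mathrm{red}}.$$

### 1.4. The method and earlier work

The only earlier proof of Theorem 1.1 known to me is [CJR, §5]. It follows spin structures through modifications of twisted curves, using root stacks and birational maps between weighted projective bundles. Automorphisms, boundedness, separatedness, tails and bridges each receive a separate argument.

We first remove the weights, the roots and the orbifold structure. Stability then says that $\omega$ is positive on each component mapped into an affine chart. An unstable component can therefore be contracted by Hartogs extension, whether it is a tail or a bridge. Stability is also equivalent to ampleness of one line bundle, and the section ring of this bundle recovers the stable limit.

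Several ideas are borrowed:

- The uniqueness argument is the classical one for canonical models [KM].
- Hartogs extension after a contraction is familiar from quasimaps [CKM]. A different GLSM moduli problem is treated through the case of projective space in [CGLLZ].
- Taking two successive stable map limits, and excluding tails by following a zero to the generic fiber, come from [CJR]. Here the first limit also resolves the direction of the field and marks its zeros, which makes the second step immediate. Marking the zeros of a differential is standard; see for example [TT].
- The passage between log maps and underlying maps uses the same general results as [CJR].

For Theorem 1.2, the cosection is that of [CJR], and Proposition 3.1 follows arguments of [CL, CJR]. The simplification is to compute all the cycles on the blow-up that occurs in Kiem–Li's definition. This avoids the resolution of singularities, virtual push-forward and reduced cosection used in [CJR]. Related comparisons are due to Oh [Oh] for projective completions and to Janda–Li [JL] in derived geometry.

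### 1.5. Plan of the paper

Section 2 introduces coordinates and states the general results we quote. Section 3 proves Theorem 1.2. Section 4 proves Theorem 1.1 and depends only on Section 2.

### 1.6. Notations

The ground field $\mathbf k$ is algebraically closed of characteristic zero, and Chow groups have rational coefficients. A subscript $\mathbf k$ denotes base change along $\operatorname{Spec}\mathbf k\to B\mathbb G_m$. The divisor of markings is $\Sigma$. The symbol $\omega$ always means the *log* canonical bundle, so the dualizing sheaf is $\omega(-\Sigma)$. Nodes and markings are called *special* points.

## 2. Logarithmic $R$-maps in coordinates

### 2.1. The auxiliary target

Grade $\mathbf S=\operatorname{Sym}\mathbf E$ by placing $\mathbf E_i$ in degree $i$. Whenever $d\mid mr$, evaluating polynomials at $\rho$ gives a homomorphism on $\mathfrak P$,
$$\mathbf S_{mr}\otimes\mathbf L^m\longrightarrow\mathcal L_\omega^m(m\tilde r\infty).\tag{2.1}$$

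Fix $m>0$ divisible by $i|G|$ for every $i$ with $\mathbf E_i\neq0$ and every isotropy group $G$ of $\mathcal X$. Replacing $H$ by a power does not affect (1.1). We may thus assume that the push-forward of $\mathbf S_{mr}\otimes\mathbf L^m\otimes H$ to $X$ is generated by $b$ global sections. Let $y_1,\dots,y_b$ be their images under (2.1), and put $s=z^{m\tilde r}$.

**Lemma 2.1.** *The sections $s,y_1,\dots,y_b$ define a proper quasi-finite morphism of Deligne–Mumford type*
$$\phi\colon\mathfrak P\longrightarrow\mathfrak Q:=\mathbb P\big(\mathcal O\oplus(H\otimes\mathcal L_\omega^m)^{\oplus b}\big)$$
*over $X\times B\mathbb G_m$, with $\phi^*\mathcal O(1)=\mathcal O(m\tilde r\infty)$.*

*Proof.* Consider a $\mathbf k$-point where $s=0$, lying over $x\in\mathcal X$ with isotropy group $G$. Some $\rho_i$ is non-zero there. For general $e\in\mathbf E_i|_x$, the invariant polynomial
$$\Big(\prod_{\gamma\in G}\gamma e\Big)^{mr/(i|G|)}\in\mathbf S_{mr}|_x$$
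does not vanish at $\rho$. The group $G$ acts trivially on $\mathbf L^m|_x$. Push-forward to $X$ is exact, so the chosen sections span all invariants at $x$. Hence some $y_j$ is non-zero, and $\phi$ is a morphism.

Both stacks are proper and of Deligne–Mumford type over $X\times B\mathbb G_m$, so $\phi$ has these properties too. It contracts no curve, because $\mathcal O(\infty)$ is positive on curves in weighted projective spaces. ∎

By an *$R$-map $u\colon C\to\mathfrak Q$* we always mean one whose source is an ordinary pointed prestable curve, with no log structure. It consists of a map $h\colon C\to X$, a line bundle $N$, and *coordinates* without common zeros:
$$s\in H^0(N),\qquad y_1,\dots,y_b\in H^0(B),\qquad B:=N\otimes\omega^m\otimes h^*H.$$

Let $f\colon\mathcal C\to\mathfrak P$ be a log $R$-map, or just an underlying $R$-map, with coarse curve $C$. Since $\omega_{\mathcal C}$ is pulled back from $C$, the composite $\phi\circ f$ is a $C$-morphism to the scheme $\mathfrak Q_C=\mathfrak Q\times_{B\mathbb G_m}C$. It therefore descends to an $R$-map $u\colon C\to\mathfrak Q$, and $N$ pulls back to $f^*\mathcal O(m\tilde r\infty)$.

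### 2.2. The polarization

Call $u$ *stable* if the line bundle
$$\Lambda:=\omega\otimes\big(B\otimes h^*H^{2m}\big)^{3}$$
is ample. The next lemma shows that $f$ satisfies (1.1) exactly when its associated $u$ is stable.

**Lemma 2.2.** *For a component $Z$ of a geometric fiber of $C$, the following are equivalent:*

1. *Condition (1.1) fails on $Z$, where $f^*\mathcal O(\tilde r\infty)$ is read as $N^{1/m}$.*
2. *$\deg_Z\Lambda\le0$.*
3. *$h(Z)$ is a point, $\deg_Z\omega\le0$, and some coordinate has no zero on $Z$.*

*Proof.* Let $w\ge-2$, $e$ and $\ell$ be the degrees of $\omega$, $B$ and $h^*H$ on $Z$. They are integers. If some $y_j|_Z\ne0$, then $e\ge0$. Otherwise $s$ trivializes $N|_Z$, and $e=mw+\ell$.

If $\ell>0$, then $e+2m\ell\ge1$ in either case, and all three statements are false.

Let $\ell=0$. Then (1) says that $\delta w+e/m\le0$ for small $\delta$, and (2) says that $w+3e\le0$. Since $w\ge-2$, and since $e<0$ forces $e=mw$, each is equivalent to
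$$w\le0\quad\text{and}\quad e\le0.$$
Under these inequalities a non-zero $y_j|_Z$ has no zeros, and if all $y_j|_Z$ vanish then $s$ has no zeros. This gives (3). Conversely, (3) gives $e=0$ or $e=mw\le0$. ∎

### 2.3. Twisted and logarithmic maps

Let $\mathcal A=[\mathbb A^1/\mathbb G_m]$ with its toric log structure. The divisor $\infty$ defines a strict morphism $\mathfrak P\to\mathcal A$. We recall the structure of a log map $\mathcal C\to\mathcal A$ over a geometric log point $S$; see [Ch, GS] and [CJRS, §2].

Such a map gives a section $e$ of $\overline{\mathcal M}_{\mathcal C}$, with associated line bundle and section $(\mathcal N,z)$. On the non-special locus of a component $Z$, the section $e$ is a constant $e_Z\in\overline{\mathcal M}_S$, the *degeneracy* of $Z$. In particular,
$$\text{either }z|_Z=0,\text{ or all zeros of }z|_Z\text{ are special.}\tag{2.2}$$

Write $e_1\preccurlyeq e_2$ if $e_2-e_1\in\overline{\mathcal M}_S$. At a node $q$ of isotropy order $r_q$, the branches can be labelled $Z,Z'$ so that
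$$e=e_Z+c_q\xi,\qquad e_{Z'}=e_Z+c_q(\xi+\xi').\tag{2.3}$$
Here $c_q\in\mathbb N$, the elements $\xi,\xi'$ are the classes of the branch coordinates, and $0\ne\xi+\xi'\in\overline{\mathcal M}_S$. The balancing formula is
$$\deg_Z\mathcal N=\sum_{\text{markings on }Z}\frac{c_i}{r_i}+\sum_{\text{nodes on }Z}\pm\frac{c_q}{r_q},\tag{2.4}$$
with the plus sign when the other branch has larger degeneracy.

We quote three general results. None involves $R$-maps.

**(A)** [AV, Theorem 1.4.1 and §8.1]. Let $\mathcal Y$ be a proper Deligne–Mumford stack with projective coarse space over a noetherian $\mathbf k$-scheme $T$. Balanced twisted stable maps to $\mathcal Y$ of fixed genus, degree and number of markings form a proper Deligne–Mumford stack over $T$.

**(B)** [Ch, AC, GS]; for twisted curves, [CJRS, §2]. Log maps to $\mathcal A$ of fixed genus and contact orders are represented by a log algebraic stack. Its morphism to the stack of underlying maps is representable and locally of finite type. This morphism satisfies existence and uniqueness in the valuative criterion, allowing extensions of the valuation ring. Its base change to a scheme of finite type is of finite type whenever the numbers $c_q$ occurring there are bounded.

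**(C)** [CJRS, §§2–3]. A log map has *uniform maximal degeneracy* if the $e_Z$ have a greatest element $e_{\max}$ on each geometric fiber. Such maps to $\mathcal A$ form a log smooth, equidimensional stack, which is proper and representable over the stack in (B). The elements $e_{\max}$ form a global section of its characteristic sheaf.

## 3. The two virtual cycles

Keep the assumptions of §1.3. By Theorem 1.1 and (C), $\mathscr U$ is a proper Deligne–Mumford stack.

### 3.1. The canonical theory

Let $\mathfrak U$ parameterize log maps to $\mathcal A$ with uniform maximal degeneracy and $z|_\Sigma$ nowhere zero, together with representable maps from the markings to $\mathbf 0_{\mathbf k}$ in the given sectors. It is smooth over the stack in (C).

The section $e_{\max}$ defines an effective Cartier divisor $\Delta\subset\mathfrak U$ with equation $\epsilon\in H^0(\mathcal O(\Delta))$. Its preimage in $\mathscr U$ is $\Delta_{\mathscr U}$. The complement of $\Delta$ is smooth over the stack of twisted curves, hence smooth.

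Let $\pi\colon\mathcal C\to\mathfrak U$ be the universal curve, and set
$$\mathfrak Z=\mathfrak P\times_{B\mathbb G_m\times\mathcal A}\mathcal C.$$
After trivializing $\omega$ and $\mathcal N$ locally, $\mathfrak Z$ is the open substack $\{(\rho,z)\ne0\}$ of $\mathfrak P^\circ_{\mathbf k}\times\mathcal C$. It is smooth over $\mathcal C$, and $\mathcal T=T_{\mathfrak Z/\mathcal C}$ is the pull-back of the log tangent bundle of $\mathfrak P/B\mathbb G_m$.

The stack $\mathscr U$ is open in the stack of sections $f$ of $\mathfrak Z\to\mathcal C$ with prescribed restriction to $\Sigma$. The canonical theory is the usual perfect obstruction theory for sections ([BF], [CJW, Appendix A], [ACGS, §4]). It is given by
$$\mathbb E=R\pi_*\big(f^*\mathcal T(-\Sigma)\big),$$
and its obstruction classes are the classes of the torsors of local extensions of $f$.

Write $\mathfrak C\subset\mathfrak N\subset\mathfrak E=h^1/h^0(\mathbb E)$ for the relative intrinsic normal cone, normal sheaf and obstruction bundle stack of $\mathscr U\to\mathfrak U$. By definition, $[\mathscr U]^{\mathrm{vir}}=0^!_{\mathfrak E}[\mathfrak C]$.

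### 3.2. The cosection

By homogeneity, $W$ is a section of $\mathbf S_r\otimes\mathbf L$ on $\mathcal X$. Its critical locus is proper and invariant under $\rho_i\mapsto\lambda^i\rho_i$, so it is supported on $\mathbf 0$. Thus $W\neq0$, which gives $d\mid r$ and $\tilde r\in\mathbb Z$. By (2.1) with $m=1$, it extends to a section $\overline W$ of $\mathcal L_\omega(\tilde r\infty)$ on $\mathfrak P$.

The difference $e_{\max}-e$ is a section of $\overline{\mathcal M}_{\mathcal C}$. Indeed, the contact orders at the markings vanish, and at a node it equals $(e_{\max}-e_{Z'})+c_q\xi'$ by (2.3). It therefore defines a section $\tau$ of $\mathcal N^\vee(\Delta)$ with $\tau z=\epsilon$. This section is invertible at the generic point of every component of maximal degeneracy.

The twisted superpotential of [CJR] is
$$\widetilde W=\tau^{\tilde r}\,\overline W\in H^0\big(\mathfrak Z,\omega(\tilde r\Delta)\big),$$
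the unique extension of $W$ from the complement of $\Delta$. Its differential gives
$$f^*d\widetilde W\colon f^*\mathcal T(-\Sigma)\longrightarrow\omega(-\Sigma)\otimes\mathcal O(\tilde r\Delta).$$
Applying $R^1\pi_*$ yields the cosection $\sigma\colon H^1(\mathbb E)\to\mathcal O(\tilde r\Delta)$. We also view it as a linear map on $\mathfrak E$.

**Proposition 3.1.**

1. *The locus where $\sigma$ is not surjective has the same points as $\mathscr R_W$. In particular, it is disjoint from $\Delta_{\mathscr U}$.*
2. *The cosection vanishes on $\mathfrak N$.*

*Proof.* (1) By Serre duality, $\sigma$ vanishes at a geometric point exactly when $f^*d\widetilde W$ vanishes on the corresponding curve. Locally this differential is $\tau^{\tilde r}\,dW_{\mathbf k}(\rho)$. Away from $\Delta$ the factor $\tau$ is invertible, so vanishing means that $f$ lands in the critical locus.

Over $\Delta$, take the generic point of a component of maximal degeneracy. There $\tau\ne0$ and $z=0$. Hence $\rho\ne0$, and so $dW_{\mathbf k}(\rho)\ne0$.

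(2) Embed a small affine étale chart $S$ of $\mathscr U$, with ideal $I$, in an affine scheme smooth over $\mathfrak U$. Let $S'$ be its first infinitesimal neighborhood. Then $\mathfrak N|_S$ is covered by $\operatorname{Spec}\operatorname{Sym}(I/I^2)$. The map from this scheme to $\mathfrak E$ is given by the obstruction
$$o\in H^1\big(\mathcal C_S,f^*\mathcal T(-\Sigma)\otimes I/I^2\big)$$
to extending $f$ over $S'$.

Since $W$ vanishes on $\mathbf 0$, composition with $\widetilde W$ takes local extensions of $f$ to local extensions of the section $\widetilde W\circ f$ of $\omega(-\Sigma)\otimes\mathcal O(\tilde r\Delta)$. Thus $\sigma(o)$ is the obstruction to extending that section over $S'$. It is zero because the Hodge bundle $\pi_*\omega(-\Sigma)$ is locally free and commutes with base change. ∎

### 3.3. The reduced theory

By Proposition 3.1(1), the two maps below are surjective, so their kernels are vector bundle stacks:
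$$\mathfrak E^{\mathrm{red}}=\ker\Big(\mathfrak E\times\mathbb A^1\xrightarrow{(\sigma,-\epsilon^{\tilde r})}\mathcal O(\tilde r\Delta)\Big),\qquad\mathfrak E^{\mathrm{red}}_\Delta=\ker\big(\sigma|_{\Delta_{\mathscr U}}\big).$$
By part (2), the first contains $\mathfrak C\times0$, and the second contains the normal cone of $\Delta_{\mathscr U}\to\Delta$. Intersecting these cones with the zero sections defines $[\mathscr U]^{\mathrm{red}}$ and $[\Delta_{\mathscr U}]^{\mathrm{red}}$.

**Remark 3.2.** These are the cycles of [CJR]. There the reduced complex is the fiber of $\mathbb E\to[\mathcal O\xrightarrow{\epsilon^{\tilde r}}\mathcal O(\tilde r\Delta)]$, with the target in degrees $0,1$. Its bundle stack is $\mathfrak E^{\mathrm{red}}$, and the reduced obstruction theory is a lift of the canonical one.

Any such lift embeds $\mathfrak C$ as the graph of a linear function $\lambda$ with $\epsilon^{\tilde r}\lambda=0$. Scaling $\lambda$ to zero shows that it gives the same cycle as $\mathfrak C\times0$. On the boundary the lift is unique.

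### 3.4. Proof of Theorem 1.2

We use the excess formula. If $\mathfrak G$ is the kernel of a surjection from a vector bundle stack $\mathfrak F$ onto a line bundle $Q$, then
$$0^!_{\mathfrak F}\,\zeta=c_1(Q)\cap0^!_{\mathfrak G}\,\zeta\qquad\text{for }\zeta\in A_*(\mathfrak G).\tag{3.1}$$
Indeed, $\zeta$ is pulled back from the base, and $\mathfrak G$ is a divisor of class $Q$ in $\mathfrak F$.

Let $\nu\colon\mathscr U'\to\mathscr U$ be the blow-up of the ideal generated by $\sigma$, with exceptional divisor $D$. It is an isomorphism over $V=\mathscr U\setminus\mathscr R_W$, which contains $\Delta_{\mathscr U}$. On $\mathscr U'$ the cosection becomes a surjection
$$\nu^*\mathfrak E\longrightarrow\mathcal O(\tilde r\Delta-D).$$
Call its kernel $\mathfrak G$.

Write $[\mathfrak C]=\zeta_0+\zeta_1$, where $\zeta_0$ consists of the components lying over $\mathscr R_W$. The strict transform $\zeta'$ of $\zeta_1$ pushes forward to $\zeta_1$, and lies in $\mathfrak G$ by Proposition 3.1(2). Set
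$$\alpha_0=0^!_{\mathfrak E|_{\mathscr R_W}}\zeta_0\in A_*(\mathscr R_W),\qquad\alpha=0^!_{\mathfrak G}\,\zeta'\in A_*(\mathscr U').$$
We express all four cycles in terms of $\alpha_0$ and $\alpha$.

*The canonical cycle.* Gysin maps commute with projective push-forward, so (3.1) gives
$$[\mathscr U]^{\mathrm{vir}}=\iota_*\alpha_0+\nu_*\big((\tilde r\Delta-D)\cdot\alpha\big).\tag{3.2}$$

*The reduced cycle.* Over $\mathscr R_W$ the section $\epsilon$ is invertible, so $\mathfrak E^{\mathrm{red}}\cong\mathfrak E$ there. On $\mathscr U'$, the substack $\mathfrak G\times0$ is the kernel of the surjection
$$\nu^*\mathfrak E^{\mathrm{red}}\longrightarrow\ker\big(\mathcal O(\tilde r\Delta-D)\oplus\mathcal O\twoheadrightarrow\mathcal O(\tilde r\Delta)\big).$$
Taking determinants identifies the target with $\mathcal O(-D)$. Hence (3.1) gives
$$[\mathscr U]^{\mathrm{red}}=\iota_*\alpha_0-\nu_*(D\cdot\alpha).\tag{3.3}$$

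*The localized cycle.* Over $\mathscr U^\circ$ the base $\mathfrak U$ is smooth, and $\epsilon$ trivializes $\mathcal O(\Delta)$. The absolute obstruction bundle stack is the quotient of $\mathfrak E$ by $h^1/h^0(\mathbb T_{\mathfrak U}[-1])$. The preimage of the absolute intrinsic normal cone under this quotient is $\mathfrak C$ [KKP, proof of Proposition 3].

The action factors through $\mathfrak N$, so $\sigma$ descends to the quotient. Pulling cycles back along a smooth surjection of bundle stacks preserves their intersections with the zero section. The absolute theory therefore gives the same $\alpha_0$ and the same restriction of $\alpha$. Kiem–Li's definition [KL, Basic Construction in §2, and §3] now reads
$$[\mathscr U^\circ]_\sigma=\alpha_0-(\nu|_D)_*(D\cdot\alpha)\in A_*(\mathscr R_W).\tag{3.4}$$

*The boundary cycle.* The class $\alpha|_V=0^!_{\mathfrak G}[\mathfrak C|_V]$ is the virtual pull-back of $[\mathfrak U]$ defined by $\mathfrak G|_V$. This bundle stack restricts to $\mathfrak E^{\mathrm{red}}_\Delta$ on $\Delta_{\mathscr U}$. Virtual pull-back commutes with the Gysin map of the divisor $\Delta\subset\mathfrak U$ [Ma, Theorem 4.3], so
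$$\Delta\cdot\alpha=[\Delta_{\mathscr U}]^{\mathrm{red}}\in A_*(\Delta_{\mathscr U}).\tag{3.5}$$

Equations (3.3) and (3.4) give the first comparison. Subtracting (3.3) from (3.2) and using (3.5) gives the second. ∎

## 4. Properties of the moduli stack

Summing (2.4) over all components gives $\deg f^*\mathcal O(\infty)=\sum c_i/r_i$. Thus the discrete data fix $\deg N$ and $\deg h^*H$, and hence $\deg\Lambda$. Let $\mathscr Q$ be the stack of stable $R$-maps to $\mathfrak Q$ with genus $g$, $n$ markings and these degrees. We study $\mathscr Q$ first and return to $\mathscr R$ in §4.6.

### 4.1. Algebraicity and boundedness

**Proposition 4.1.** *The stack $\mathscr Q$ is algebraic and of finite type. Its morphism to the stack $\mathfrak M_{g,n}$ of prestable curves is representable and separated.*

*Proof.* Let $C\to T$ be a projective prestable curve over a connected base of finite type. Sections of $\mathfrak Q_C\to C$ form an open subscheme of the Hilbert scheme of $\mathfrak Q_C/T$, and stability is an open condition. Polarize $\mathfrak Q_C$ by $\mathcal O(1)$ twisted by line bundles from $X$ and $C$. The fixed degrees then fix the Hilbert polynomial. Hence $\mathscr Q\to\mathfrak M_{g,n}$ is representable, separated and of finite type.

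The source of a stable $R$-map has at most $\deg\Lambda$ components. So the image lies in a substack of $\mathfrak M_{g,n}$ of finite type. ∎

### 4.2. The set-up of the valuative criteria

Let $R$ be a complete discrete valuation ring over $\mathbf k$ with algebraically closed residue field and fraction field $K$. We make finite extensions of $R$ without comment. Fix a stable $R$-map $u_K\colon C_K\to\mathfrak Q$.

For both existence and uniqueness of a stable extension, we may assume that $C_K$ is smooth. To see this, normalize $C_K$ and mark the preimages of the nodes. This preserves $\omega$ and $\Lambda$. Prestable curves $C/R$ extending $C_K$ are exactly the curves obtained by gluing extensions of the pieces along the new markings. Extensions of $u_K$ on the pieces glue automatically, since they agree generically on the glued sections and $\mathfrak Q_C$ is separated.

A *model* is a pointed prestable curve over $R$ with generic fiber $C_K$. It is a normal surface. A smooth rational component of a reducible closed fiber is a *tail* if it has one special point, and a *bridge* if it has two. We use the following standard facts [Kn], [FP, §4.2].

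- **(a)** A morphism from $C_K$ to a projective $R$-scheme extends to some model. If it is a stable map, the extension can be chosen stable.
- **(b)** A morphism of models $\kappa\colon Y\to C$ is an isomorphism over the complement of finitely many closed points. It satisfies $\kappa^*\omega_C\subset\omega_Y$, with equality if it contracts no tail of $Y$.
- **(c)** Any tail or bridge can be contracted to give another model.

### 4.3. Separatedness and automorphisms

**Proposition 4.2.** *The stack $\mathscr Q$ is separated and Deligne–Mumford.*

*Proof.* Suppose $u_K$ has stable extensions on models $C_1$ and $C_2$. By (a), there is a model $Y$ with morphisms $\kappa_i\colon Y\to C_i$. The two induced maps $Y\to X$ agree; call them $h$.

The coordinates have no common zeros. So, inside the sheaf of rational sections of $B_K$, we have
$$B_i=\sum_j\mathcal O_{C_i}\,y_j+s\cdot\big(\omega_{C_i}^m\otimes h_i^*H\big).$$
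Define a subsheaf $B_Y$ of rational sections on $Y$ by the same formula. It need not be invertible, but it does not depend on $i$. For $k\ge0$, form the product
$$\Lambda_Y^{(k)}=\omega_Y^k\cdot B_Y^{3k}\cdot h^*H^{6mk}$$
inside the rational sections of $\Lambda_K^k$.

By (b), this sheaf contains $\kappa_i^*\Lambda_i^k$, and equals it over the complement of a finite set $F_i\subset C_i$ of closed points. Normality of $C_i$ gives
$$H^0(C_i,\Lambda_i^k)\subset H^0\big(Y,\Lambda_Y^{(k)}\big)\subset H^0(C_i\setminus F_i,\Lambda_i^k)=H^0(C_i,\Lambda_i^k).$$
Thus $\Lambda_1$ and $\Lambda_2$ have the same section ring inside $\bigoplus_kH^0(C_K,\Lambda_K^k)$. Both are ample, so taking Proj extends the identity of $C_K$ to an isomorphism $C_1\cong C_2$. The markings and the $R$-maps agree because they agree generically. This proves separatedness.

The automorphism group of a geometric point of $\mathscr Q$ is therefore proper. It is also affine, since it preserves $\Lambda$ and so embeds in a projective linear group. Hence it is finite, and in characteristic zero it is reduced. ∎

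### 4.4. Pre-stable reduction

From now on assume the following condition.

> $(\ast)$ On each component of $C_K$, either $s$ vanishes identically or all its zeros are special.

By (2.2), it holds whenever $u_K$ comes from a log $R$-map. It is preserved by the normalization in §4.2.

**Lemma 4.3.** *The $R$-map $u_K$ extends to some model.*

*Proof.* If $y=0$, then $u_K$ is just a map to $X$. If $s=0$, it is just a map $(h,[y])$ to $X\times\mathbb P^{b-1}$. In both cases (a) applies.

Otherwise, $[y]$ extends to a morphism $v\colon C_K\to\mathbb P^{b-1}$. If $x_1,\dots,x_b$ are the homogeneous coordinates, then
$$y_j=t\cdot v^*x_j\qquad\text{for some }0\ne t\in H^0\big(B_K\otimes v^*\mathcal O(-1)\big).$$
Let $\Gamma$ be the reduced divisor of unmarked zeros of $t$. Temporarily add $\Gamma$ to the markings. We keep $\omega$ for the log canonical bundle of the original markings, so the new one is $\omega(\Gamma)$.

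By (a), choose a model $Y$ of $(C_K,\Sigma+\Gamma)$ to which $(h,v)$ extends, and put
$$M=\omega_Y(\Gamma)^m\otimes h^*H\otimes v^*\mathcal O(-1).$$
Let $1_\Gamma$ be the canonical section of $\mathcal O(\Gamma)$. On $C_K$, consider $s$ and $t'=t\cdot1_\Gamma^m\in H^0(N_K\otimes M)$. They have no common zeros, and by $(\ast)$ each vanishes only on $\Sigma+\Gamma$. They define a non-constant map $C_K\to\mathbb P_Y(\mathcal O\oplus M)$.

Take the stable limit of this map, with markings $\Sigma+\Gamma$. We obtain a morphism of models $\kappa\colon C\to Y$, a line bundle $N$ on $C$, and extensions
$$s\in H^0(N),\qquad t'\in H^0(N\otimes\kappa^*M)$$
without common zeros.

We claim that $\kappa$ contracts no tail. By stability, such a tail $Z$ would map onto a fiber $\mathbb P^1$ of the projective bundle. Then $s$ and $t'$ would each have an isolated zero on $Z$, at distinct points. One of these points, say $p$, is not special. The zero divisor of the corresponding section has a component through $p$ other than $Z$. This component is horizontal, so it is one of the markings $\Sigma+\Gamma$. This contradicts the choice of $p$.

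By (b), we now have $\kappa^*\omega_Y(\Gamma)=\omega_C(\Gamma)$. The section $t'$ vanishes along $m\Gamma$, because it does so generically. Hence $t=t'/1_\Gamma^m$ is a regular section of
$$N\otimes\omega_C^m\otimes h^*H\otimes v^*\mathcal O(-1),$$
and it has no common zero with $s$. Forget the markings $\Gamma$. The coordinates $s$ and $y_j=t\cdot v^*x_j$ give the required extension. ∎

### 4.5. Stabilization

**Proposition 4.4.** *A stable $R$-map $u_K$ satisfying $(\ast)$ has a stable extension.*

*Proof.* By Lemma 4.3 an extension exists. Choose one, $u\colon C\to\mathfrak Q$, whose closed fiber has the fewest components. Suppose $\deg_Z\Lambda\le0$ for some component $Z$.

The total degree of $\Lambda$ is positive, so $Z$ is not the whole fiber. By Lemma 2.2, $Z$ is a tail or a bridge, $h$ contracts it, and some coordinate has no zero on it.

By (c), let $\kappa\colon C\to C'$ contract $Z$ to a point $q$. Then $h$ descends to $C'$. Since $\kappa$ is closed, that coordinate has no zero on $\kappa^{-1}(U)$ for some open neighborhood $U$ of $q$.

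Divide the other coordinates by it. On $U\setminus\{q\}$, the ratios are regular sections of $\mathcal O$ or of $(\omega_{C'}^m\otimes h^*H)^{\pm1}$. These line bundles are defined on the normal surface $U$, so the ratios extend across $q$. They extend $u|_{C\setminus Z}$ to an $R$-map on $C'$, contradicting minimality. ∎

### 4.6. Proof of Theorem 1.1

Let $\mathscr S$ be the stack of representable underlying $R$-maps from twisted curves to $\mathfrak P$ whose associated $u$ lies in $\mathscr Q$. By Lemma 2.2, there are forgetful morphisms
$$\mathscr R\longrightarrow\mathscr S\longrightarrow\mathscr Q.$$
We show that both are algebraic, proper and of Deligne–Mumford type.

*Restoring the orbifold structure.* Let $T\to\mathscr Q$ be given by $u\colon C\to\mathfrak Q$, with $T$ of finite type. Put $\mathcal Y=\mathfrak P\times_{\mathfrak Q}C$. By Lemma 2.1, $\mathcal Y$ is a Deligne–Mumford stack, proper and quasi-finite over $C$. Its coarse space is finite over $C$, hence projective over $T$.

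An object of $\mathscr S\times_{\mathscr Q}T$ is a twisted stable map to $\mathcal Y$ whose coarse pointed curve maps isomorphically to $C$. Therefore
$$\mathscr S\times_{\mathscr Q}T=\mathcal K_{g,n}(\mathcal Y/T)\times_{\mathcal K_{g,n}(C/T)}T.$$
Here $\mathcal K_{g,n}$ denotes the stacks in (A), with degree $\deg\Lambda$ measured by $\Lambda$, and $T\to\mathcal K_{g,n}(C/T)$ is given by the identity of $C$. No stabilization occurs in passing from $\mathcal Y$ to $C$, because $\mathcal Y\to C$ is quasi-finite. By (A), the fiber product is a proper Deligne–Mumford stack over $T$.

*Restoring the log structure.* Since $\mathfrak P\to\mathcal A$ is strict, log enhancements of objects of $\mathscr S$ form a base change of the morphism in (B). Fixing $\beta$ and the sectors selects an open and closed substack, which represents $\mathscr R$. By (B), to prove that $\mathscr R\to\mathscr S$ is proper it remains to bound the $c_q$ over a base of finite type.

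Let $c_q>0$, and let $e_0$ be the larger of the two degeneracies at $q$. Sum (2.4) over all $Z$ with $e_Z\succcurlyeq e_0$. Nodes joining two such components cancel. The remaining nodes, including $q$, occur with a minus sign. Hence
$$\frac{c_q}{r_q}\le\sum_i\frac{c_i}{r_i}+\sum_Z\big|\deg_Z\mathcal N\big|.$$
Both $r_q$ and the right side are bounded over a base of finite type.

*Conclusion.* The morphism $\mathscr R\to\mathscr Q$ is proper and of Deligne–Mumford type. By Propositions 4.1 and 4.2, $\mathscr R$ is a separated Deligne–Mumford stack of finite type.

The image in $\mathscr Q$ of any $K$-point of $\mathscr R$ satisfies $(\ast)$. It extends to an $R$-point by Proposition 4.4. This extension lifts to $\mathscr R$, after a further extension of $R$, because $\mathscr R\to\mathscr Q$ is proper. Hence $\mathscr R$ is proper. ∎

## References

- **[AC]** D. Abramovich, Q. Chen, *Stable logarithmic maps to Deligne–Faltings pairs II*, Asian J. Math. 18 (2014).
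- **[ACGS]** D. Abramovich, Q. Chen, M. Gross, B. Siebert, *Punctured logarithmic maps*, EMS Press, 2025.
- **[AV]** D. Abramovich, A. Vistoli, *Compactifying the space of stable maps*, J. Amer. Math. Soc. 15 (2002).
- **[BF]** K. Behrend, B. Fantechi, *The intrinsic normal cone*, Invent. Math. 128 (1997).
- **[CGLLZ]** H.-L. Chang, S. Guo, J. Li, W.-P. Li, Y. Zhou, *Stability conditions in the mathematical gauged linear sigma model*, arXiv:2312.11174.
- **[Ch]** Q. Chen, *Stable logarithmic maps to Deligne–Faltings pairs I*, Ann. of Math. 180 (2014).
- **[CJR]** Q. Chen, F. Janda, Y. Ruan, *The logarithmic gauged linear sigma model*, Invent. Math. 225 (2021); arXiv:1906.04345.
- **[CJRS]** Q. Chen, F. Janda, Y. Ruan, A. Sauvaget, *Towards logarithmic GLSM: the $r$-spin case*, Geom. Topol. 26 (2022).
- **[CJW]** Q. Chen, F. Janda, R. Webb, *Virtual cycles of stable (quasi-)maps with fields*, Adv. Math. 385 (2021).
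- **[CKM]** I. Ciocan-Fontanine, B. Kim, D. Maulik, *Stable quasimaps to GIT quotients*, J. Geom. Phys. 75 (2014).
- **[CL]** H.-L. Chang, J. Li, *Gromov–Witten invariants of stable maps with fields*, Int. Math. Res. Not. (2012).
- **[FJR]** H. Fan, T. Jarvis, Y. Ruan, *A mathematical theory of the gauged linear sigma model*, Geom. Topol. 22 (2018).
- **[FP]** W. Fulton, R. Pandharipande, *Notes on stable maps and quantum cohomology*, Proc. Sympos. Pure Math. 62, Part 2 (1997).
- **[GS]** M. Gross, B. Siebert, *Logarithmic Gromov–Witten invariants*, J. Amer. Math. Soc. 26 (2013).
- **[JL]** F. Janda, R. Li, *Deligne–Faltings logarithmic derived geometry with a view towards logarithmic GLSM*, arXiv:2610.23803.
- **[KKP]** B. Kim, A. Kresch, T. Pantev, *Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee*, J. Pure Appl. Algebra 179 (2003).
- **[KL]** Y.-H. Kiem, J. Li, *Localizing virtual cycles by cosections*, J. Amer. Math. Soc. 26 (2013).
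- **[KM]** J. Kollár, S. Mori, *Birational geometry of algebraic varieties*, Cambridge Univ. Press, 1998.
- **[Kn]** F. Knudsen, *The projectivity of the moduli space of stable curves II*, Math. Scand. 52 (1983).
- **[Ma]** C. Manolache, *Virtual pull-backs*, J. Algebraic Geom. 21 (2012).
- **[Oh]** J. Oh, *Virtual cycles on projective completions and quantum Lefschetz formula*, arXiv:2202.10238.
- **[TT]** M. Temkin, I. Tyomkin, *Reduction and lifting problem for differential forms on Berkovich curves*, arXiv:2005.01397.
- **[Wi]** E. Witten, *Phases of $N=2$ theories in two dimensions*, Nuclear Phys. B 403 (1993).
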